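# A Minimal Complete Equational Theory for Balanced Sum-Over-Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum-Over-Paths is a symbolic language for quantum processes, used to verify circuits by rewriting. Complete equational theories for it were known for phases that are dyadic multiples of $\pi$, and for an extension of the language with unbalanced amplitudes.

We give three rules that are complete for the whole balanced language, with arbitrary real phases and scalars, and we show that each of them is necessary. Two of them suffice for all angles $a\pi+b$ with $a$ rational and $b$ real algebraic, and we determine exactly the groups of phases for which they suffice.

The proofs rest on a description of what the basic rules (Elim) and (HH) derive. It shows that the known Clifford rules are already complete for the dyadic fragment, and that the rule (HHgen), conjectured to be necessary, is derivable. For (Elim) and (HH), three auxiliary variables always suffice, and two do not. Finally, we give a rewrite system for the dyadic fragment that is terminating and confluent modulo changes of variables.

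## 1. Introduction

Amy's Sum-Over-Paths formalism (SOP) [Amy18] writes a linear map as a sum indexed by boolean variables. It is called *balanced* because all summands have the same modulus. Terms are simplified by rules that remove variables. A set of rules is *complete* if, used in both directions, it relates any two terms that denote the same map.

The rules (Elim), (HH) and ($\omega$) are complete for the Clifford fragment [Vil21, ABR22]. Vilmart [Vil24] obtained completeness for the Toffoli-Hadamard fragment from that of the ZH-calculus [BKM+23]. His system TH consists of (Elim), (HHgen), (ket), (bra) and (Z), where (HHgen) is a strengthening of (HH). With one more rule ($\sqrt2$), it is complete for all dyadic phases. He conjectured that TH is minimal, suggested in particular that (HHgen) is necessary, and asked whether some other system is confluent.

Amy [Amy23] went beyond dyadic phases by enlarging the language. His theories are complete over rings and fields, but their derivations pass through unbalanced terms. Recent verification work uses unbalanced rules [CIN+26], or hands the irreducible term to a model counter [HCC+26]. Amy and Stinchcombe [AS24] proved confluence, modulo simple changes of variables, for a restricted system that suffices to simulate hidden shift circuits. To our knowledge, no complete theory has been given for the balanced language beyond the dyadic fragment.

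**Contributions.** We prove that three rules, (Cos), (HH) and (Mul), are complete for all balanced terms, and that none can be dropped (Theorems 5.2 and 5.3). Equal terms with at most $k$ variables are related through terms with at most $k+10$ variables. The rule (Cos) has (Elim) and ($\sqrt2$) as instances.

We also determine exactly the groups of phases for which (Elim) and (HH), or (Cos) and (HH), are complete (Theorem 4.3). In particular, the completeness theorems of [Vil24] hold without (HHgen), and the minimality conjecture fails in the equational sense. For (Elim) and (HH) we get derivations of linear length with three auxiliary variables, and both bounds are optimal. The proofs use no graphical calculus.

Several ingredients come from earlier work.

- The derivation of a change of variable from (HH) is from [ABR22]; see also [Amy23]. Arbitrary reindexing of paths is a primitive rule in [CIN+26].
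- The decomposition of permutations in Lemma 3.2 is classical [Ben65, DV08].
- For rational angles, (Cos) plays the part of the cancellation rule of the ZX-calculus [JPV19].
- (Mul) is a balanced relative of the axiom (A) of the ZX-calculus [JPV18] and of the average rules of [BK18, Amy23].

The main new step is Lemma 3.3, in which (HH) replaces a pair of cancelling paths by any other such pair.

**Structure of the paper.** Section 2 presents the terms and the rules. Section 3 describes the theory of (Elim) and (HH). Section 4 treats restricted phases, and Section 5 the whole language. Section 6 deals with normal forms.

## 2. Sums-Over-Paths

### 2.1. The Morphisms

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(\theta)=e^{2i\pi\theta}$. As in [Vil24], a term $t:n\to m$ of $\mathbf{SOP}$ is an expression
$$t=s\sum_{\vec y}e(P(\vec y))\,|\vec O(\vec y)\rangle\langle\vec I(\vec y)|,$$
taken up to renaming of its variables $y_1,\dots,y_k$. Here $s\in\mathbb R$ is the *scalar*, $P$ is a multilinear polynomial with real coefficients taken modulo $1$, and $\vec O,\vec I$ are tuples of $m$ and $n$ multilinear polynomials over $\mathbb F_2$. The interpretation $[\![t]\!]$ is the matrix obtained by summing over $\vec y\in\{0,1\}^k$.

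A *path* is a matrix $e(\theta)|a\rangle\langle b|$ with $a\in\{0,1\}^m$ and $b\in\{0,1\}^n$. Its *phase* is $\theta\in\mathbb T$ and its *label* is $(a,b)$. Paths $p$ and $-p$ are *opposite*. We write $o$ for the path $|0\dots0\rangle\langle0\dots0|$.

By Möbius inversion, every function from $\{0,1\}^k$ to an abelian group is given by a unique multilinear polynomial. So the triples $(P,\vec O,\vec I)$ correspond bijectively to the functions $f$ from $\{0,1\}^k$ to paths. A variable is absent from the polynomials exactly when $f$ does not depend on it; we then call it *idle*. We may therefore write terms as
$$s\sum_{\vec y}f(\vec y),$$
where the sum is a piece of syntax and is not evaluated.

### 2.2. A Rewrite System

Below, $u$ and $v$ are variables and $\vec z$ lists the remaining ones. The function $f$ is an arbitrary path-valued function of the displayed arguments, $Q$ is an arbitrary boolean polynomial, and $\alpha,\beta,\gamma\in\mathbb T$.

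$$s\sum_{u,\vec z}e\big((1-2u)\alpha\big)f(\vec z)\;\longrightarrow\;2\cos(2\pi\alpha)\,s\sum_{\vec z}f(\vec z)\tag{Cos}$$

$$s\sum_{u,v,\vec z}(-1)^{u(v\oplus Q(\vec z))}f(v,\vec z)\;\longrightarrow\;s\sum_{u,\vec z}f(Q(\vec z),\vec z)\tag{HH}$$

$$s\sum_{u,v,\vec z}e\Big(Q(\vec z)\big((1-2u)\alpha+(1-2v)\beta\big)\Big)f(\vec z)\;\longrightarrow\;2s\sum_{u,\vec z}e\big(Q(\vec z)(1-2u)\gamma\big)f(\vec z)\tag{Mul}$$

The rule (Mul) has the side condition $\cos2\pi\gamma=\cos2\pi\alpha\,\cos2\pi\beta$, and in it $Q(\vec z)$ is read as the integer $0$ or $1$.

The rule (HH) is that of [Vil24]. We say that it is applied *along* $u$; it leaves $u$ idle. The instance $\alpha=0$ of (Cos) is **(Elim)**, which removes an idle variable and doubles the scalar. The instance $\alpha=\frac18$ is the rule **($\sqrt2$)** of [Vil24], since $\frac{1-2u}8\equiv\frac18+\frac34u \pmod 1$. Every rule removes exactly one variable, so rewriting terminates.

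A *derivation* is a sequence of rule applications, each in either direction. Its *width* is the largest number of variables of its terms. We use three equational theories:

- $\sim_{\rm EH}$, generated by (Elim) and (HH);
- $\sim_{\rm CH}$, generated by (Cos) and (HH);
- $\sim_{\rm CHM}$, generated by (Cos), (HH) and (Mul).

Each contains the previous one.

### 2.3. Formal Matrices

We now add up the paths of a term using only the relation $p+(-p)=0$.

**Definition 2.1.** Let $\Lambda=\mathbb Z[\mathbb T]/([0]+[\tfrac12])$. Thus $[\theta][\theta']=[\theta+\theta']$ and $[\theta+\frac12]=-[\theta]$. For a path $p=e(\theta)|a\rangle\langle b|$, let $[p]=[\theta]\,|a\rangle\langle b|$, a matrix over $\Lambda$. The *formal matrix* of $t=s\sum f(\vec y)$ is
$$A(t)=\sum_{\vec y\in\{0,1\}^k}[f(\vec y)].$$

Let $\mathrm{ev}:\Lambda\to\mathbb C$ be the ring homomorphism $[\theta]\mapsto e(\theta)$, applied to matrices entrywise. Then $[\![t]\!]=s\,\mathrm{ev}(A(t))$. We put $\kappa_\alpha=[\alpha]+[-\alpha]$, so that $\mathrm{ev}(\kappa_\alpha)=2\cos2\pi\alpha$.

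The matrices over $\Lambda$ of a given size form a free abelian group, with one basis element for each pair of opposite paths. So each matrix $A$ is the sum of a unique multiset of paths containing no opposite pair. We call it the *reduced multiset* of $A$ and write $\|A\|$ for its size. The paths of a term $t$ consist of the reduced multiset of $A(t)$ together with some opposite pairs. Filling up with pairs $\{o,-o\}$ gives the converse:

> **(R)** For $k\ge1$, a matrix $A$ is the formal matrix of a term with $k$ variables if and only if $\|A\|$ is even and at most $2^k$.

**Proposition 2.2 (Soundness).** *The rules act on formal matrices as follows.*

1. *The two sides of (HH) have the same formal matrix.*
2. *In (Cos), the left formal matrix is $\kappa_\alpha$ times the right one.*
3. *In (Mul), let $B_c=\sum_{Q(\vec z)=c}[f(\vec z)]$. The left formal matrix is $4B_0+\kappa_\alpha\kappa_\beta B_1$ and the right one is $2B_0+\kappa_\gamma B_1$.*

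*In particular, all the rules preserve the interpretation.*

*Proof.* In (HH), summing over $u$ cancels the paths with $v\ne Q(\vec z)$ and doubles the others. For (Cos) and (Mul), sum over $u$ and $v$. The last claim follows by applying $\mathrm{ev}$. ∎

## 3. The Theory of (Elim) and (HH)

All derivations in this section use only (Elim) and (HH).

### 3.1. Permuting Paths

**Lemma 3.1** ([ABR22]). *Two terms $s\sum_{v,\vec z}f(v,\vec z)$ and $s\sum_{v,\vec z}f(v\oplus Q(\vec z),\vec z)$ with $k$ variables are related by a derivation of length $4$ and width $k+2$.*

*Proof.* Consider $\frac s2\sum_{u,v,w,\vec z}(-1)^{u(v\oplus w\oplus Q(\vec z))}f(v,\vec z)$. Along $u$, the rule (HH) can remove either $w$ or $v$. After (Elim), we get the first term in one case and the second in the other. ∎

We call $v\leftarrow v\oplus Q(\vec z)$ a *change of variable*. These are exactly the bijections of $\{0,1\}^k$ that alter only one given coordinate.

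**Lemma 3.2** ([Ben65, DV08]). *For $k\geq 1$, every permutation of $\{0,1\}^k$ is a product of at most $2k-1$ changes of variable.*

*Proof.* We show by induction on $r\ge1$ that $2r-1$ changes suffice for a permutation $\pi$ that preserves the first $k-r$ coordinates. The case $r=1$ is immediate.

Let $r>1$ and $i=k-r+1$. Group the points into pairs that differ only in coordinate $i$. Form a bipartite multigraph with one copy of the set of pairs on each side. For each point $y$, put an edge from the pair of $y$ to the pair of $\pi(y)$. This graph is 2-regular and bipartite, so its edges have a proper colouring $\chi(y)\in\{0,1\}$.

Let $a(y)$ be $y$ with coordinate $i$ replaced by $\chi(y)$. Let $b(\pi(y))$ be $\pi(y)$ with coordinate $i$ replaced by $\chi(y)$. Since the colouring is proper, $a$ and $b$ are changes of variable. The permutation $b\pi a^{-1}$ preserves the first $i$ coordinates, so the induction hypothesis applies to it. ∎

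### 3.2. Replacing and Adding Opposite Paths

**Lemma 3.3.** *Let $t=s\sum_{u,\vec z}f(u,\vec z)$ and $t'=s\sum_{u,\vec z}g(u,\vec z)$ have $k$ variables. Suppose there is a boolean polynomial $D(\vec z)$ such that:*

- *if $D(\vec z)=0$, then $f(u,\vec z)=g(u,\vec z)$ for both values of $u$;*
- *if $D(\vec z)=1$, then $f(1,\vec z)=-f(0,\vec z)$ and $g(1,\vec z)=-g(0,\vec z)$.*

*Then $t$ and $t'$ are related by a derivation of length $4$ and width $k+2$.*

*Proof.* Define
$$h(v,\vec z)=\begin{cases}(-1)^vf(v,\vec z)&\text{if }D(\vec z)=0,\\ f(0,\vec z)&\text{if }D(\vec z)=1,\ v=0,\\ g(0,\vec z)&\text{if }D(\vec z)=1,\ v=1,\end{cases}$$
and consider the term
$$T=\frac s2\sum_{u,u',v,\vec z}(-1)^{uv\,\oplus\,u'(v\oplus D)\,\oplus\,uu'(1\oplus D)}\,h(v,\vec z).$$
We reduce $T$ in two ways.

In the exponent, the coefficient of $u$ is $v\oplus u'(1\oplus D)$. So (HH) along $u$ substitutes $u'(1\oplus D)$ for $v$, and the remaining exponent $u'(v\oplus D)$ becomes $u'$. After (Elim) we get
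$$s\sum_{u',\vec z}(-1)^{u'}h\big(u'(1\oplus D),\vec z\big).$$
The summand is $f(u',\vec z)$ when $D=0$. When $D=1$ it is $(-1)^{u'}f(0,\vec z)=f(u',\vec z)$. So this term is $t$.

The coefficient of $u'$ is $v\oplus D\oplus u(1\oplus D)$. So (HH) along $u'$ substitutes $D\oplus u(1\oplus D)$ for $v$, and the remaining exponent $uv$ becomes $u$. After (Elim) we get
$$s\sum_{u,\vec z}(-1)^{u}h\big(D\oplus u(1\oplus D),\vec z\big).$$
The summand is $f(u,\vec z)=g(u,\vec z)$ when $D=0$. When $D=1$ it is $(-1)^ug(0,\vec z)=g(u,\vec z)$. So this term is $t'$. ∎

**Proposition 3.4.** *Two terms with $k\ge1$ variables, the same scalar and the same formal matrix are related by a derivation of length at most $16k-4$ and width at most $k+2$.*

*Proof.* The two terms have the same reduced multiset, which has even size, and the same number of opposite pairs besides it. Call $\{(0,\vec z),(1,\vec z)\}$ a *fibre*. By Lemmas 3.1 and 3.2, we can permute the paths of each term in at most $4(2k-1)$ steps. We do this so that the reduced multiset fills the same fibres in the same way in both terms, and each other fibre carries an opposite pair. Lemma 3.3 then applies. ∎

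**Lemma 3.5 (Padding).** *A term with $k\ge1$ variables is related, by a derivation of length $7$ and width $k+4$, to a term with $k+1$ variables, the same scalar and the same formal matrix.*

*Proof.* Write the term as $s\sum_{w,\vec z}f(w,\vec z)$. Put $g(0,w,\vec z)=f(w,\vec z)$ and $g(1,w,\vec z)=(-1)^wo$. Using (Elim) and then (HH) backwards, we reach
$$\frac s2\sum_{u,v,w,\vec z}(-1)^{uv}g(v,w,\vec z).$$
The change of variable $w\leftarrow w\oplus uv$ turns the summand into $g(v,w,\vec z)$. Now $u$ is idle, and (Elim) gives $s\sum_{v,w,\vec z}g(v,w,\vec z)$. The paths with $v=1$ cancel in the formal matrix. ∎

### 3.3. Characterisation

**Theorem 3.6.** *Let $t_1,t_2:n\to m$ have scalars $s_1,s_2$ and formal matrices $A_1,A_2$. Then $t_1\sim_{\rm EH}t_2$ if and only if there is $j\in\mathbb Z$ with*
$$s_1=2^js_2\qquad\text{and}\qquad A_2=2^jA_1.$$
*In that case, if $k\ge2$ and both terms have at most $k$ variables, there is a derivation of width at most $k+3$ and length $O(k+|j|)$. Moreover $|j|\le k$ unless $A_1=0$.*

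*Proof.* The condition is necessary by Proposition 2.2. The bound on $j$ follows from $\|A_i\|\le2^k$.

For the converse, we first note the following fact.

> $(*)$ Two terms with the same scalar, the same formal matrix, and between $1$ and $k$ variables are related in width at most $k+3$ and length $O(k)$.

Indeed, pad the term with fewer variables until both have the same number, and apply Proposition 3.4. Each padding starts from at most $k-1$ variables.

If one of $t_1,t_2$ has no variable, we give it one by a backward (Elim). This changes $j$ by at most one. Exchanging the terms if needed, we assume $j\ge0$.

Suppose $A_1\ne0$. Then $\|A_1\|$ is even, positive and at most $2^{k-j}$. So $k-j\ge1$, and by (R) there is a term $t$ with $k-j$ variables, scalar $s_1$ and formal matrix $A_1$. By $(*)$, $t_1\sim_{\rm EH}t$. Applying (Elim) backwards $j$ times to $t$ gives a term with $k$ variables, scalar $s_2$ and formal matrix $A_2$. By $(*)$, this term is related to $t_2$.

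Suppose $A_1=A_2=0$, and let $\zeta(s)=s\sum_u(-1)^uo$. By $(*)$, $t_i\sim_{\rm EH}\zeta(s_i)$. A backward (Elim), followed by $(*)$ for two variables, relates $\zeta(s)$ to $\zeta(s/2)$ in constant length and width at most $5\le k+3$. We repeat this $j$ times. ∎

The order of the length is optimal, because each step changes the number of variables by one and the scalar by a factor of at most two. The width is exactly optimal.

**Proposition 3.7.** *For every $k\ge2$ there are terms $t_1\sim_{\rm EH}t_2$, with at most $k$ variables, scalar $1$ and phases in $\{0,\frac12\}$, that no derivation of width at most $k+2$ relates.*

*Proof.* Let $t_1=\sum_{\vec z}|\vec z\rangle$, with $k-1$ variables, and let $t_2$ be its padding, with $k$ variables.

By Theorem 3.6, a term $t\sim_{\rm EH}t_1$ has scalar $2^{-j}$ and formal matrix $2^jA(t_1)$. The entries of $A(t_1)$ equal $1$, so $j\ge0$. Comparing sizes, $t$ has $k-1+j+\sigma$ variables for some $\sigma\ge0$. If $t$ has $d$ idle variables, then $2^d$ divides $A(t)$, so $d\le j$.

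Let $U$ be the set of such terms for which either $\sigma\ge2$, or $\sigma=1$ and $d=j$. Then $t_2\in U$ and $t_1\notin U$. We show that a step between terms with at most $k+2$ variables neither enters nor leaves $U$.

The rule (Elim) preserves both $\sigma$ and $j-d$, so it preserves membership of $U$.

Let $L\to L'$ be an instance of (HH). The two terms have the same $j$, and $\sigma(L')=\sigma(L)-1$. Neither $u$ nor $v$ is idle in $L$. If another variable is idle in $L$, then setting $u=0$ shows that $f$ does not depend on it, and setting $u=1$ shows the same for $Q$. So it is idle in $L'$, as is $u$. Hence
$$d(L)<d(L')\le j .$$
If $L'\in U$, then $\sigma(L)\ge2$, so $L\in U$. Conversely, if $L\in U$, then $\sigma(L)\ge2$ because $d(L)<j$. We also have $j\ge1$, and the bound on the width gives $j+\sigma(L)\le3$. So $j=1$ and $\sigma(L)=2$. Then $\sigma(L')=1$ and $d(L')=j$, so $L'\in U$. ∎

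**Corollary 3.8.** *The rules (HHgen), (ket) and (bra) of [Vil24] are derivable from (Elim) and (HH), for arbitrary phases and scalars.*

*Proof.* The rules (ket) and (bra) are changes of variable. For boolean polynomials $Q(\vec z),Q'(\vec z)$ with $QQ'=Q'$, the rule (HHgen) is
$$s\sum_{u,v,\vec z}(-1)^{u(vQ\oplus Q'\oplus1)}f(v,\vec z)\longrightarrow s\sum_{u,\vec z}(-1)^{u(Q\oplus1)}f(1\oplus Q',\vec z).$$
We have $vQ\oplus Q'=1$ exactly when $Q=1$ and $v=1\oplus Q'$. So both sides have formal matrix $2\sum_{Q(\vec z)=1}[f(1\oplus Q'(\vec z),\vec z)]$, and Theorem 3.6 applies. ∎

## 4. Completeness for Restricted Phases

### 4.1. Generic Groups of Phases

Let $G$ be a subgroup of $\mathbb T$ containing $\frac12$. We write $\mathbf{SOP}[G]$ for the terms with phases in $G$ and scalar in $\{\sqrt2^{\,p}:p\in\mathbb Z\}$. We write $\mathbf{SOP}[G]'$ for those with scalar in $\{2^p:p\in\mathbb Z\}$. A theory is complete for a fragment if it relates any two terms of the fragment with the same interpretation. Intermediate terms may lie outside the fragment.

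**Definition 4.1.** The group $G$ is *generic* if, for all $\mathbb Z$-linearly independent $\theta_1,\dots,\theta_r\in G$, the numbers $e(\theta_1),\dots,e(\theta_r)$ are algebraically independent over $\mathbb Q$.

Subgroups of $\mathbb Q/\mathbb Z$ are generic, and so are subgroups of generic groups. If $G$ is generic then so is $G+\mathbb Q/\mathbb Z$, since multiplication by roots of unity preserves algebraic independence.

We use the Lindemann–Weierstrass theorem [Bak75] in the following form: if $c_1,\dots,c_r$ are algebraic numbers that are linearly independent over $\mathbb Q$, then $e^{c_1},\dots,e^{c_r}$ are algebraically independent over $\mathbb Q$.

**Lemma 4.2.** *Let $H=\langle\frac1N\rangle\oplus\mathbb Z\theta_1\oplus\dots\oplus\mathbb Z\theta_r\subset\mathbb T$ be generic, with $N$ even and the $\theta_j$ independent. Let $x$ be an integer combination of elements $[\theta]$ with $\theta\in H$, such that $\mathrm{ev}(x)=0$. Then*
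$$x\prod_{p\mid N,\ p\text{ an odd prime}}\big(1-[\tfrac1p]\big)=0.$$

*Proof.* Write $x$ as a Laurent polynomial in $[\theta_1],\dots,[\theta_r]$, whose coefficients are integer polynomials in $Y=[\frac1N]$. The $e(\theta_j)$ are algebraically independent over the number field $\mathbb Q(e(\frac1N))$. So each coefficient vanishes at $e(\frac1N)$, and is a multiple of the cyclotomic polynomial $\Phi_N$.

Let $W(Y)=\prod_p(1-Y^{N/p})$ be the product in the statement. A root $\xi$ of $Y^{N/2}+1$ is either a primitive $N$-th root of unity, or satisfies $\xi^{N/p}=1$ for a prime $p\mid N$. This prime is odd because $\xi^{N/2}=-1$. The polynomial $Y^{N/2}+1$ is monic with simple roots, so it divides $W\Phi_N$ in $\mathbb Z[Y]$. Finally, $Y^{N/2}+1=0$ in $\Lambda$. ∎

**Theorem 4.3.** *Let $G$ be a subgroup of $\mathbb T$ containing $\frac12$.*

1. *$\sim_{\rm CH}$ is complete for $\mathbf{SOP}[G]$ if and only if $G$ is generic.*
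2. *$\sim_{\rm EH}$ is complete for $\mathbf{SOP}[G]'$ if and only if $G$ is generic and has no element of odd prime order.*

*Proof.* **Sufficiency in (2).** Let $[\![t_1]\!]=[\![t_2]\!]$. Using (Elim) backwards, we make the scalars equal. Then $\mathrm{ev}(A(t_1)-A(t_2))=0$. The phases and $\frac12$ generate a group $H$ as in Lemma 4.2, with $N$ a power of $2$. The product in that lemma is empty, so $A(t_1)=A(t_2)$. Theorem 3.6 concludes.

**Sufficiency in (1).** Using ($\sqrt2$) and (Elim) backwards, we make the scalars equal. The phases and $\frac12$ now generate a subgroup $H$ of $G+\mathbb Q/\mathbb Z$, to which Lemma 4.2 applies. For each odd prime $p\mid N$, let $\alpha_p=\frac14+\frac1p$. Then $\cos2\pi\alpha_p\neq0$, and
$$\kappa_{\alpha_p}=-[\tfrac14-\tfrac1p]\,\big(1+[\tfrac1p]\big)\big(1-[\tfrac1p]\big).$$
Apply (Cos) backwards to both terms, once with each $\alpha_p$. The scalars stay equal, and both formal matrices are multiplied by $\prod_p\kappa_{\alpha_p}$. By Lemma 4.2 they are now equal, and Theorem 3.6 concludes.

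**Necessity.** Let $x\in\Lambda$ have phases in $G$ and satisfy $\mathrm{ev}(x)=0$. By (R), there are terms $t_x,t_0:0\to1$ in $\mathbf{SOP}[G]'$ with scalar $1$ and formal matrices $(2,2x)^{\mathsf T}$ and $(2,0)^{\mathsf T}$. They have the same non-zero interpretation.

If $G$ has an element of odd prime order $p$, take $x=\sum_{a=0}^{p-1}[\frac ap]$. No two of these phases differ by $\frac12$, so $x\ne0$. By Theorem 3.6, $t_x\not\sim_{\rm EH}t_0$.

If $G$ is not generic, there are independent $\theta_1,\dots,\theta_r\in G$ and a non-zero integer polynomial $F$ with $F(e(\theta_1),\dots,e(\theta_r))=0$. Take $x=F([\theta_1],\dots,[\theta_r])$. We show that $t_x\not\sim_{\rm CH}t_0$, which settles both statements.

By Lindemann–Weierstrass, there are reals $\theta'_1,\dots,\theta'_r$ with the $e(\theta'_j)$ algebraically independent. Lift the $\theta_j$ to $\mathbb R$. Both $(1,\theta_1,\dots,\theta_r)$ and $(1,\theta'_1,\dots,\theta'_r)$ are linearly independent over $\mathbb Q$. So some $\mathbb Q$-linear automorphism of $\mathbb R$ maps the first family to the second. It induces an automorphism $\varphi$ of $\mathbb T$ that fixes $\mathbb Q/\mathbb Z$ pointwise.

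Define a ring homomorphism $\mathrm{ev}_\varphi:\Lambda\to\mathbb C$ by $[\theta]\mapsto e(\varphi(\theta))$. Then $\mathrm{ev}_\varphi(x)\ne0$, and $\mathrm{ev}_\varphi(\kappa_\alpha)=0$ only for $\alpha=\pm\frac14$. These two instances of (Cos) relate terms with interpretation $0$, so by soundness they do not occur in a derivation from $t_0$. By Proposition 2.2, every other step multiplies $\mathrm{ev}_\varphi(A(t))$ by a non-zero number. But $(2,2\,\mathrm{ev}_\varphi(x))^{\mathsf T}$ is not proportional to $(2,0)^{\mathsf T}$. ∎

### 4.2. Toffoli-Hadamard, Dyadic and Rational Fragments

The Toffoli-Hadamard fragment $\mathbf{SOP}[\frac12]$ is the case $G=\{0,\frac12\}$. The dyadic fragment is the case $G=\mathbb D:=\mathbb Z[\frac12]/\mathbb Z$.

**Corollary 4.4.**

1. *(Elim) and (HH) are complete for $\mathbf{SOP}[\mathbb D]'$, and for the terms of $\mathbf{SOP}[\frac12]$ with non-zero interpretation.*
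2. *Together with the instance $\frac1{\sqrt2}\sum_u(-1)^uo\to\sum_u(-1)^uo$ of the rule (Z), they are complete for $\mathbf{SOP}[\frac12]$.*
3. *(Elim), (HH) and ($\sqrt2$) are complete for $\mathbf{SOP}[\mathbb D]$.*
4. *(Cos) and (HH) are complete for $\mathbf{SOP}[G]$, where $G$ consists of the $\theta$ such that $2\pi\theta=a\pi+b$ with $a$ rational and $b$ real algebraic.*

*Proof.* The first claim of (1) is Theorem 4.3(2). In $\mathbf{SOP}[\frac12]$, formal matrices are integer matrices. If $s_1A_1=s_2A_2\neq0$, then $s_1/s_2$ is rational, hence a power of $2$, and Theorem 3.6 applies.

For (2), a term with interpretation $0$ has formal matrix $0$. By Theorem 3.6 it is related to one of the two sides of the given instance.

For (3), at most one backward ($\sqrt2$) brings a term into $\mathbf{SOP}[\mathbb D]'$.

For (4), if the phases $\theta_j=\frac{a_j}2+\frac{b_j}{2\pi}$ are independent in $\mathbb T$, then the $ib_j$ are linearly independent over $\mathbb Q$. So $G$ is generic by Lindemann–Weierstrass. ∎

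The rule ($\sqrt2$) is an instance of ($\omega$) [Vil24]. By (3), the Clifford rules (Elim), (HH) and ($\omega$) are therefore complete for Clifford+T and for every dyadic fragment.

## 5. Completeness for the Whole Language

For $x\in[-1,1]$, let $K(x)=\kappa_\alpha$, where $\cos2\pi\alpha=x$. This is well defined because $\kappa_\alpha=\kappa_{-\alpha}$. We have $\mathrm{ev}(K(x))=2x$ and $K(0)=[\frac14]+[-\frac14]=0$.

Since $[\frac14]\,\kappa_{\theta-1/4}=[\theta]-[-\theta]$, every phase splits in $\Lambda$ into a real and an imaginary part:
$$2[\theta]=K(\cos2\pi\theta)+[\tfrac14]\,K(\sin2\pi\theta).\tag{5.1}$$
The rule (Mul) lets us average two such parts.

**Lemma 5.1 (Averaging).** *Let $x,x'\in[-1,1]$, let $p$ be a path, and let $B$ be a matrix over $\Lambda$ with $\|B\|$ even and $\|B\|+4\le2^\ell$. Let $t,t'$ be terms with the same scalar $s$, at most $\ell$ variables, and*
$$A(t)=B+\big(K(x)+K(x')\big)[p],\qquad A(t')=B+2K\big(\tfrac{x+x'}2\big)[p].$$
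*Then $t\sim_{\rm CHM}t'$ by a derivation of width at most $\ell+5$.*

*Proof.* Choose $\alpha,\beta$ with $x=\cos2\pi(\alpha+\beta)$ and $x'=\cos2\pi(\alpha-\beta)$. Then
$$\kappa_\alpha\kappa_\beta=K(x)+K(x')\qquad\text{and}\qquad\cos2\pi\alpha\,\cos2\pi\beta=\tfrac{x+x'}2.$$
Choose $\gamma$ with $\cos2\pi\gamma=\frac{x+x'}2$.

Let $Q$ be a boolean polynomial in $\ell$ variables that equals $1$ at exactly four points. Let $f$ equal $p$ at those points. On the other $2^\ell-4$ points, let $f$ list the reduced multiset of $B$, followed by opposite pairs.

Consider (Mul) with these data and scalar $s/4$. By Proposition 2.2, its left side has scalar $s/4$ and formal matrix $4A(t)$. Its right side has scalar $s/2$ and formal matrix $2A(t')$. Both have at most $\ell+2$ variables. Theorem 3.6 relates them to $t$ and to $t'$, respectively, in width at most $\ell+5$. ∎

**Theorem 5.2 (Completeness).** *For all terms $t_1,t_2:n\to m$ of $\mathbf{SOP}$,*
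$$[\![t_1]\!]=[\![t_2]\!]\iff t_1\sim_{\rm CHM}t_2.$$
*If the two terms have at most $k$ variables, the derivation can be chosen of width at most $k+10$.*

*Proof.* Soundness is Proposition 2.2. Suppose $[\![t_1]\!]=[\![t_2]\!]$.

*Equalising the scalars.* Choose $s>\max(|s_1|,|s_2|)$, and $\alpha_i$ with $2s\cos2\pi\alpha_i=s_i$. This also covers zero and negative scalars. One backward (Cos) turns $t_i$ into a term $t_i'$ with scalar $s$ and at most $k+1$ variables. Its formal matrix $A_i$ satisfies $\mathrm{ev}(A_1)=\mathrm{ev}(A_2)$. A backward (Elim) then gives a term with scalar $s/2$ and formal matrix $2A_i$.

*Splitting the phases.* Let $c=(a,b)$ range over the labels that occur in $t_1'$ or $t_2'$. Let $N_c$ be the total number of paths with label $c$ in the two terms, and let $M_c$ be the least power of two with $M_c\ge N_c$. Then
$$\sum_cM_c<2\sum_cN_c\le2^{k+3}.$$
By (5.1), and adding copies of $K(0)=0$, we can write each of $2A_1$ and $2A_2$ in the form
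$$\sum_{c=(a,b)}\ \sum_{r=1}^{M_c}\Big(K(x_{c,r})+[\tfrac14]\,K(x'_{c,r})\Big)|a\rangle\langle b|,\qquad x_{c,r},\,x'_{c,r}\in[-1,1].\tag{5.2}$$
Put $\ell=k+5$. Any matrix of the form (5.2) is a sum of $4\sum_cM_c<2^\ell$ paths. By (R), it is the formal matrix of a term with $\ell$ variables and scalar $s/2$. Removing two of its summands $K(\cdot)$ leaves a matrix $B$ with $\|B\|$ even and $\|B\|+4\le2^\ell$. So by Lemma 5.1 we may replace two entries of a list $(x_{c,r})_r$, or two entries of a list $(x'_{c,r})_r$, by their average. This takes width at most $\ell+5=k+10$.

*Averaging.* A list of length $2^q$ becomes constant after finitely many such operations. Indeed, index it by $\{0,1\}^q$ and average along each coordinate in turn. So $t_i$ is related to a term with $\ell$ variables, scalar $s/2$ and formal matrix
$$\sum_{c=(a,b)}M_c\Big(K(\bar x_c)+[\tfrac14]\,K(\bar x'_c)\Big)|a\rangle\langle b|,$$
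where $\bar x_c$ and $\bar x'_c$ are the means of the two lists.

The complex number $2M_c(\bar x_c+\sqrt{-1}\,\bar x'_c)$ is the entry of $\mathrm{ev}(2A_i)$ at position $c$, which is the same for both terms. Hence the means agree, and so do the two formal matrices. Proposition 3.4 concludes. ∎

**Theorem 5.3 (Minimality).** *None of (Cos), (HH) and (Mul) is derivable from the other two.*

*Proof.* The rules (HH) and (Mul) multiply the scalar by $1$ or $2$. So they cannot relate the two sides of ($\sqrt2$) when $s=1$.

The rules (Cos) and (Mul) preserve the set of labels that occur in a term. The instance $\sum_{u,v}(-1)^{uv}|v\rangle\to\sum_u|0\rangle$ of (HH) does not.

Finally, $\frac{3+4i}5$ is an algebraic number of modulus $1$. It is not an algebraic integer, hence not a root of unity. So $\mathbb T$ is not generic, and $\sim_{\rm CH}$ is incomplete by Theorem 4.3. By Theorem 5.2, it cannot derive (Mul). ∎

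## 6. Normal Forms

Write $t\cong t'$ if $t$ and $t'$ have the same scalar and the same multiset of paths. By Lemma 3.2, this is the equivalence generated by changes of variable. We rewrite $\cong$-classes, so a rule may be applied to any member of a class. The system consists of (Elim) and the following three rules.

- **(Half)** If $f(1,1,\vec z)=-f(0,1,\vec z)$ for all $\vec z$, then $s\sum_{u,v,\vec z}f(u,v,\vec z)\to s\sum_{u,\vec z}f(u,0,\vec z)$.
- **(Can)** If $f(1,\vec z_0)=-f(0,\vec z_0)\notin\{o,-o\}$ for some point $\vec z_0$, replace these two paths by $o$ and $-o$.
- **(Zero)** If $s\ne1$, then $s\sum_u(-1)^uo\to\sum_u(-1)^uo$.

**Theorem 6.1.** *On each of $\mathbf{SOP}[\frac12]$ and $\mathbf{SOP}[\mathbb D]'$, this system is terminating and confluent on $\cong$-classes. Two terms have the same normal form if and only if they have the same interpretation. The normal form has the fewest variables among all terms of the fragment with that interpretation.*

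*Proof.* The rules are sound and preserve both fragments. To a class we attach three quantities: its number of variables, its number of paths outside $\{o,-o\}$, and the indicator of $s\ne1$. Every step decreases this triple lexicographically, so rewriting terminates. No step adds a variable. It therefore remains to show that an irreducible class is determined by its interpretation.

Consider an irreducible class with $k$ variables and formal matrix $A$. Since (Can) does not apply, its paths are the reduced multiset of $A$ and $q$ copies of $\{o,-o\}$, where $2q=2^k-\|A\|$. Since (Half) does not apply, $k\le1$ or $\|A\|>2^{k-1}$.

If the interpretation is $0$, then $A=0$ by Lemma 4.2. So $k=1$, and $s=1$ because (Zero) does not apply. This determines the class.

Otherwise $2^{k-1}<\|A\|\le2^k$, so the class is determined by $s$ and $A$. Take two irreducible classes with the same non-zero interpretation. By Corollary 4.4(1) and Theorem 3.6, we may assume $s_1=2^js_2$ and $A_2=2^jA_1$ with $j\ge0$.

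If $j\ge1$, write $A_2=2B$ with $B=2^{j-1}A_1$. Then $\|B\|$ is even or equal to $1$. In the second class, $q=2^{k-1}-\|B\|$ is even: either $\|B\|$ is even and $k\ge2$, or $\|B\|=1$ and $k=1$. So every path has even multiplicity, and (Elim) applies to some member of the class. This contradicts irreducibility. Hence $j=0$ and the two classes coincide. ∎

At most one backward ($\sqrt2$) brings a term of $\mathbf{SOP}[\mathbb D]$ into $\mathbf{SOP}[\mathbb D]'$, so this also gives normal forms for the whole dyadic fragment.

## 7. Conclusion and Discussion

The balanced Sum-Over-Paths language has a complete and minimal theory with three rules. The rules (Elim) and (HH) capture exactly the cancellation of opposite paths. The rule (Cos) adds the real scalars and the relations among roots of unity. The rule (Mul) is needed precisely when independent phases satisfy an algebraic relation.

Our bounds concern the number of variables and of steps. The polynomials in a derivation can be exponentially large, and finding a redex modulo changes of variable may require enumerating all paths. So these results do not give an efficient equivalence test. The constant $3$ in Theorem 3.6 is optimal, whereas we have not optimised the constant $10$ in Theorem 5.2.

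We leave two questions open. The first is whether Theorem 6.1 has a natural counterpart for arbitrary real phases. The second concerns the axiom (CPH) of the ZH-calculus, the only one whose translation used (HHgen) in [Vil24]. That translation now follows from (Elim) and (HH). This suggests that (CPH) is redundant in the ZH-calculus itself, but we have not proved it.
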